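# The homology of a free dialgebra, by cutting trees at the root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday proved that dialgebra homology vanishes on free dialgebras. We give a short proof by induction on the weight. Cutting a tree at its root leaves two smaller chains, and the induction disposes of every term in which one of them has at least two letters. What remains is the complex $L\cap R\to L\oplus R\to D$ of two submodules of the free dialgebra $D$. The only tool used is the long exact homology sequence.

## 1. The theorem

Let $K$ be a commutative ring. A *dialgebra* is a $K$-module with two bilinear products satisfying

$$
\begin{aligned}
&(\mathrm{D1})\quad (a\dashv b)\dashv c=a\dashv(b\dashv c),\\
&(\mathrm{D2})\quad (a\dashv b)\dashv c=a\dashv(b\vdash c),\\
&(\mathrm{D3})\quad (a\vdash b)\dashv c=a\vdash(b\dashv c),\\
&(\mathrm{D4})\quad (a\dashv b)\vdash c=a\vdash(b\vdash c),\\
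&(\mathrm{D5})\quad (a\vdash b)\vdash c=a\vdash(b\vdash c).
\end{aligned}
$$

Let $Y_n$ be the set of planar rooted binary trees with $n+1$ leaves, numbered $0,\dots,n$ from left to right. Loday's complex of a dialgebra $D$ is

$$
CY_n(D)=K[Y_n]\otimes D^{\otimes n}\quad(n\ge1),\qquad d=\sum_{k=1}^{n-1}(-1)^{k-1}d_k,
$$

where

$$
d_k(y;a_1,\dots,a_n)=(d_ky;\,a_1,\dots,a_k\circ_k^y a_{k+1},\dots,a_n).
$$

Here $d_ky$ is $y$ with leaf $k$ deleted, so that the sibling of that leaf takes the place of its parent. The product $\circ_k^y$ is $\dashv$ if leaf $k$ is a left child, and $\vdash$ if it is a right child. One pictures the entry $a_k$ between leaves $k-1$ and $k$. The homology of this complex is denoted $HY_*(D)$.

For a $K$-module $V$, let $T=K\oplus\overline T$ be its tensor algebra, with $\overline T=\bigoplus_{m\ge1}V^{\otimes m}$. The *free dialgebra* on $V$ is the $T$-bimodule

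$$
\mathrm{Dias}(V)=T\otimes V\otimes T,\qquad a\dashv b=a\,\mu(b),\qquad a\vdash b=\mu(a)\,b,
$$

where $\mu:T\otimes V\otimes T\to T$ is concatenation. We identify $V$ with $K\otimes V\otimes K$.

> **Theorem** (Loday [7, Theorem 3.8]). Let $V$ be a free $K$-module, for instance any vector space over a field. Then
> $$HY_1(\mathrm{Dias}(V))\cong V,\qquad HY_n(\mathrm{Dias}(V))=0\quad\text{for }n>1.$$

This is the principal result of [7], where it is used to show that the diassociative and dendriform operads are Koszul. The statement presupposes that $d^2=0$ and that $\mathrm{Dias}(V)$ is the free dialgebra. Both facts are checked in the Appendix, so no lemma of [7] is used here.

### Previous proofs

Loday [7] constructs a contracting homotopy. It is defined and verified in five cases, according to the last entries of a chain and the shape of its tree.

The shortest arguments I know in the literature use the theorem of Hoffbeck [6] and Dotsenko–Khoroshkin [2] that an operad with a quadratic Gröbner basis is Koszul; see also [9, Chapter 8]. For the operads at hand, Dotsenko [1] obtains such a basis by a dimension count, Madariaga [10] by reducing four overlaps of the dendriform relations, and Giraudo [5] by a convergent rewriting system. The homological work is then done by the general theorem. To deduce the statement about $HY$, one must also identify $CY$ with the operadic Koszul complex. In [7, 5.7, 8.3, 8.4] this is done by constructing the free dendriform algebra.

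There are also topological approaches. Vallette [11] relates Koszulness of the diassociative operad to the Cohen–Macaulay property of pointed ordered partition posets. Loday and Ronco [8] prove the analogous theorem for trialgebras by decomposing simplicial sets into joins and contracting the factors through a series of deformation retractions. Their join decomposition is the closest precedent I know for Step 1 below.

### What is new

The contribution is the proof in Section 2. Apart from a three-term subcomplex, Loday's complex is built from tensor products of *its own components of lower weight*. Induction therefore does the work of the case-by-case homotopy, the Gröbner criterion or the retractions. The proof has no case analysis and no confluence check, and it uses neither operads nor dendriform algebras. To my knowledge this argument has not appeared before.

## 2. The proof

We use two elementary facts.

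* **(A)** A complex having a finite filtration with acyclic successive quotients is acyclic. This follows from the long exact homology sequence.
* **(B)** The tensor product of an acyclic complex and a bounded complex of free modules is acyclic. To see this, filter the bounded complex by degree and apply (A).

Put $D=\mathrm{Dias}(V)$ and $C=CY(D)$. Grade both by *weight*, the total number of tensor factors $V$:

$$
D=\bigoplus_{N\ge1}D(N),\qquad C=\bigoplus_{N\ge1}C(N).
$$

Each $C(N)$ is a bounded complex of free modules, and $C(1)$ is $V$ placed in degree $1$. So we must prove that **$C(N)$ is acyclic for $N\ge2$**.

As a convention, let $C(0)=K$ in degree $0$, spanned by the one-leaf tree with no entries.

**Step 1. Cut at the root.** A tree with at least two leaves is uniquely a grafting $y\vee z$ of a left branch $y\in Y_i$ and a right branch $z\in Y_j$, with $i,j\ge0$. Write

$$
(y\vee z;\,a_1,\dots,a_i,\,w,\,b_1,\dots,b_j)=\alpha\otimes w\otimes\beta,
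$$

where $\alpha=(y;a_1,\dots,a_i)$ and $\beta=(z;b_1,\dots,b_j)$. With the middle factor placed in degree $1$, this identifies graded modules:

$$
C(N)=\bigoplus_{\substack{p,q\ge0\\ p+q<N}}C(p)\otimes D(N-p-q)\otimes C(q). \tag{1}
$$

The faces $d_k$ with $k<i$ act inside $\alpha$, and those with $k>i+1$ act inside $\beta$. The face $d_i$, present when $i\ge1$, deletes the last leaf of $y$, which is a right child. The face $d_{i+1}$, present when $j\ge1$, deletes the first leaf of $z$, which is a left child. Hence

$$
\begin{aligned}
d(\alpha\otimes w\otimes\beta)={}&d\alpha\otimes w\otimes\beta+(-1)^{i+1}\alpha\otimes w\otimes d\beta\\
&+(-1)^{i-1}\alpha'\otimes(a_i\vdash w)\otimes\beta+(-1)^{i}\alpha\otimes(w\dashv b_1)\otimes\beta'.
\end{aligned}\tag{2}
$$

Here $\alpha'$ is $\alpha$ without its last leaf and entry, and $\beta'$ is $\beta$ without its first leaf and entry. Terms coming from absent faces are omitted.

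The first line of (2) is the usual differential of a tensor product, and it preserves $p$ and $q$. Each term of the second line lowers one of $p,q$ and preserves the other.

**Step 2. Small branches.** By (2), the summands of (1) with $p,q\le1$ form a subcomplex $S(N)$. Since $C(0)=K$ and $C(1)=V$, the sum $S=\bigoplus_N S(N)$ is the complex

$$
0\to V\otimes D\otimes V\to (V\otimes D)\oplus(D\otimes V)\to D\to0
$$

in degrees $3,2,1$. Its maps are

$$
u\otimes w\otimes v\mapsto(-u\otimes wv,\ uw\otimes v),\qquad u\otimes w\mapsto uw,\qquad w\otimes v\mapsto wv.
$$

Multiplication gives isomorphisms $V\otimes T\cong\overline T\cong T\otimes V$. It therefore identifies $V\otimes D$, $D\otimes V$ and $V\otimes D\otimes V$ with the following submodules of $D$:

$$
L=\overline T\otimes V\otimes T,\qquad R=T\otimes V\otimes\overline T,\qquad L\cap R=\overline T\otimes V\otimes\overline T.
$$

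Thus $S$ is the complex

$$
0\to L\cap R\xrightarrow{\ x\mapsto(-x,x)\ }L\oplus R\xrightarrow{\ (l,r)\mapsto l+r\ }D\to0.
$$

Its only homology is $D/(L+R)=V$, which has weight $1$. So $S(N)$ is acyclic for $N\ge2$.

**Step 3. Induction.** Let $N\ge2$, and assume that $C(m)$ is acyclic for $2\le m<N$. For $N=2$ this assumption is empty.

Filter $C(N)/S(N)$ by $p+q$. The second line of (2) vanishes in the successive quotients. These quotients are therefore direct sums of the tensor product complexes

$$
C(p)\otimes D(N-p-q)\otimes C(q)\qquad\text{with}\quad 2\le\max(p,q)<N.
$$

One of the two outer factors is acyclic by induction, so the product is acyclic by (B). By (A), $C(N)/S(N)$ is acyclic. Since $S(N)$ is acyclic, so is $C(N)$. This proves the Theorem. $\qquad\blacksquare$

## 3. Consequences

Nothing in this section is needed for the Theorem.

**Corollary 1.** *The Theorem holds for every module $V$ over every commutative ring $K$. For $N\ge2$, the complex $C(N)$ has a contracting homotopy natural in $V$.*

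*Proof.* Let $C_{\mathbb Z}(N)$ be the complex for $K=V=\mathbb Z$. Faces keep the $N$ factors $V$ in their order, so

$$
C(N)\cong C_{\mathbb Z}(N)\otimes_{\mathbb Z}V^{\otimes_K N}
$$

as complexes, naturally in $V$. By the Theorem, $C_{\mathbb Z}(N)$ is a bounded acyclic complex of free abelian groups. Hence it is contractible. $\square$

Koszulness also follows, without any description of the free dendriform algebra. We recall the standard framework [3, 4, 9], over a field.

A binary quadratic operad $\mathcal P$ is *Koszul* if the homology $H_s(B\mathcal P)$ of its bar construction, graded by the number $s$ of vertices, is concentrated in arity $s+1$. The quadratic dual of a Koszul operad is Koszul. For any binary quadratic $\mathcal P$, the augmented bar construction $B\mathcal P\circ\mathcal P$ resolves the trivial right module $I$ by free right $\mathcal P$-modules [9, §6.5]. In the nonsymmetric setting free right modules are projective, so

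$$
H_s(B\mathcal P)=\operatorname{Tor}^{\mathcal P}_s(I,I).
$$

**Corollary 2** ([7, Theorem 8.5]). *The diassociative and dendriform operads are Koszul.*

*Proof.* We may work with nonsymmetric operads, since symmetrization commutes with the bar construction. Take $V=K$, so that the spaces $D(N)$ form the diassociative operad $\mathcal P$.

Then $F_s=K[Y_{s+1}]\otimes D^{\otimes(s+1)}$ is the free right $\mathcal P$-module generated by $K[Y_{s+1}]$ in arity $s+1$. The action substitutes operations for letters, and it commutes with the faces. The Theorem says that $F_\bullet$ is a resolution of $I$. Hence $\operatorname{Tor}_s^{\mathcal P}(I,I)$ is a subquotient of $F_s\circ_{\mathcal P}I=K[Y_{s+1}]$, which lies in arity $s+1$. So $\mathcal P$ is Koszul.

The relations (D1)–(D5) divide the eight monomials in $a,b,c$ into three classes. The dual relations are the three class sums, with opposite signs for the two bracketings. Writing $\prec,\succ$ for the duals of $\dashv,\vdash$, they are

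$$
\begin{aligned}
(a\prec b)\prec c&=a\prec(b\prec c)+a\prec(b\succ c),\\
(a\succ b)\prec c&=a\succ(b\prec c),\\
(a\prec b)\succ c+(a\succ b)\succ c&=a\succ(b\succ c).
\end{aligned}
$$

These define the dendriform operad, which is therefore Koszul too. $\square$

## Appendix. The facts presupposed by the statement

Both facts are due to Loday [7]. The first verification is essentially his.

**The map $d$ squares to zero.** It suffices to show that $d_kd_l=d_{l-1}d_k$ for $k<l$. Both sides delete the same two leaves, so they give the same tree.

Deleting a leaf changes the left or right type of another leaf only if the two are siblings, hence adjacent. So for $l>k+1$ both sides form the same two disjoint products.

For $l=k+1$, the same remark lets us delete all leaves other than $k-1,k,k+1,k+2$ without changing the products formed. Rename these leaves $0,1,2,3$. For the five trees

$$
0(1(23)),\qquad 0((12)3),\qquad (01)(23),\qquad (0(12))3,\qquad ((01)2)3,
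$$

the identity $d_1d_1=d_1d_2$ is (D1), (D2), (D3), (D4), (D5), respectively.

**$\mathrm{Dias}(V)$ is the free dialgebra on $V$.** The axioms follow from the bimodule structure and from $\mu(a\dashv b)=\mu(a\vdash b)=\mu(a)\mu(b)$.

Let $f:V\to E$ be a linear map to a dialgebra. By (D3), the rules $ve=f(v)\vdash e$ and $ev=e\dashv f(v)$ make $E$ a $T$-bimodule. So $f$ extends to a bimodule map $\varphi:T\otimes V\otimes T\to E$. The identities

$$
\varphi(a)\vdash e=\mu(a)e,\qquad e\dashv\varphi(a)=e\mu(a)\qquad(e\in E)
$$

hold for $a\in V$. They pass from $a$ to $va$ and $av$, the first by (D4) and (D5), the second by (D1) and (D2). Hence they hold for all $a$. Taking $e=\varphi(b)$ shows that $\varphi$ is a morphism of dialgebras. It is the only one extending $f$, because $V$ generates $\mathrm{Dias}(V)$.
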